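\documentclass[prd,onecolumn,notitlepage,amsmath,amssymb,nofootinbib,10pt]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{Renormalization of the Big Bang vacuum without symmetry and the Weyl curvature hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mass of a scalar field becomes negligible near the Big Bang, and the resulting conformal symmetry selects an initial vacuum. In the flat radiation-dominated universe this state is known to have a finite renormalized stress-energy tensor, although it is not adiabatic. We determine exactly when this remains true without homogeneity or isotropy. We treat conformally regular singularities with any expansion law $a\sim t^p$, $0<p<1$, for conformal coupling, and radiation-dominated ones for arbitrary coupling. The vacuum is renormalizable if and only if the shear and its first conformal-time derivative vanish at the singularity. For perfect-fluid solutions of Einstein's equations this is equivalent to the vanishing of the initial Weyl tensor. When the condition fails we compute the divergence of the energy density. These results follow from a sharp criterion: the initial data must be adiabatic to second order, rather than fourth. The criterion also gives an explicit corrected vacuum which is renormalizable for nonzero initial Weyl curvature.
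\end{abstract}

\maketitle

\section{Introduction}

A quantized field in an expanding universe needs an initial state, and that state must have a finite renormalized stress-energy tensor \cite{BD,Wald,PT}. Finiteness is usually secured by the Hadamard condition or, in Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) spacetimes, by the adiabatic condition of fourth order. States selected by a simple rule at the Big Bang need not satisfy either condition.

Beltr\'an-Palau, Nadal-Gisbert, Navarro-Salas and Pla \cite{BNNP} studied one such rule in the flat radiation-dominated universe. They required the modes of a massive scalar field to reduce to the conformal modes at the singularity. For isotropic singularities this state goes back to Ref.~\cite{MMS}. They showed that it violates the adiabatic condition through oscillatory terms, but that its renormalized energy density and pressure are finite. They also remarked on a connection between this vacuum choice and Penrose's Weyl curvature hypothesis \cite{Penrose}. Later work \cite{BNNP2,NNP} gave renormalizability and Hadamard conditions for the larger family of CPT-invariant vacua \cite{BFT}. All these results concern exactly homogeneous and isotropic universes, where the Weyl tensor vanishes identically and the modes decouple.

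There are reasons to expect difficulties in less symmetric universes. States defined by an instantaneous Hamiltonian generally have a bad ultraviolet behaviour \cite{Fulling,NO,MPC}. Weak anisotropy creates particles at a rate proportional to the square of the Weyl tensor \cite{ZS}, and the backreaction of these particles has been discussed in relation to Penrose's hypothesis \cite{Hu}. On smooth spacetimes without symmetry, Hadamard and adiabatic states can be constructed with pseudodifferential operators \cite{Junker,JS,GW}. We use those methods, but they do not by themselves decide whether a state of low adiabatic order is renormalizable. In homogeneous settings, fourth order is needed for finiteness on the initial surface \cite{Lindig}, while less regular states can be singular there and finite later \cite{BHP}. This distinction matters at the Big Bang, where the initial surface is not part of the spacetime.

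In this work we remove all symmetry assumptions from the result of Ref.~\cite{BNNP}, extend it to every decelerating power law, and turn it into a necessary and sufficient condition. The early-times conformal vacuum is renormalizable precisely when the shear vanishes to second order in conformal time (Theorem~\ref{th:shear}). For perfect-fluid cosmologies this holds precisely when the Weyl tensor vanishes at the singularity (Theorem~\ref{th:weyl}). Both statements follow from a criterion for a general class of initial states (Theorem~\ref{th:crit}). We also prove that the smeared stress-energy tensor has finite fluctuations in a range of cases that includes the vacuum of Ref.~\cite{BNNP}.

Section~\ref{sec:vac} introduces the spacetimes, the vacuum and the renormalization scheme. Section~\ref{sec:ren} proves the criterion and applies it to the conformal vacuum. Section~\ref{sec:weyl} imposes Einstein's equations and constructs the corrected vacuum, and Section~\ref{sec:concl} contains our conclusions. Three technical points are proved in the appendices. We set $\hbar=c=1$ and use the sign conventions of Ref.~\cite{BD}.

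\section{The initial vacuum state at a conformally regular singularity}
\label{sec:vac}

We consider metrics on $(0,T)\times\Sigma$ of the form
\be\label{metric}
ds^2=a^2\big(d\tau^2-h_{ij}(\tau,\bx)\,dx^idx^j\big),\qquad a=a_1\tau^{q}e^{f(\tau,\bx)},\qquad q=\frac{p}{1-p}>0 .
\ee
Here $h_{ij}$ is a Riemannian metric, $h_{ij}$ and $f$ are smooth up to $\tau=0$, and $f(0,\bx)=0$. In cosmic time $a\sim t^p$. This is the form of the metric near an isotropic singularity \cite{GoodeW,Newman,AT}. The condition $f(0,\bx)=0$ fixes the initial metric $\gamma_{ij}=h_{ij}(0)$ up to a constant scale. We take $\Sigma$ to be a closed connected three-manifold. Non-compact sections, including $\mathbb R^3$, are reduced to this case in Appendix~\ref{ap:noncompact}.

A prime denotes $\partial_\tau$. We write
\be
K_{ij}=\tfrac12h'_{ij}=\tfrac13Kh_{ij}+\sigma_{ij},
\ee
where the shear $\sigma_{ij}$ is trace-free. The covariant derivative of $h_{ij}$ is $D_i$, its scalar curvature is $P$ (positive on a sphere), and its trace-free Ricci tensor is $S_{ij}$.

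Let $(\Box+m^2+\xi R)\phi=0$, and put $\chi=Ja\phi$ with $J=(\det h/\det\gamma)^{1/4}$. The rescaled metric $a^{-2}ds^2$ has scalar curvature $P+2K'+K^2+K_{ij}K^{ij}$, and $J'/J=K/2$. The field equation therefore becomes
\be\label{eom}
\chi''+A\chi=0,\qquad A=A_0+V,
\ee
\be\label{A0}
A_0=-J\Delta_hJ^{-1}+\frac P6-\frac{K'}6-\frac{K^2}{36}+\frac{\sigma_{ij}\sigma^{ij}}6,\qquad
V=a^2\Big[m^2+\Big(\xi-\frac16\Big)R\Big].
\ee
The operator $A$ is real and symmetric on $L^2(\Sigma,\gamma)$. We assume throughout that the field becomes conformal at early times, in the sense that for some $\delta>0$ and all $j,\mu$
\be\label{Vcond}
|(\tau\partial_\tau)^j\partial_\bx^\mu V|\le C_{j\mu}\,\tau^\delta\qquad(\tau\to0).
\ee
For $\xi=1/6$ this holds for every $0<p<1$, with $\delta=2q$. In a universe filled with radiation, with or without a cosmological constant, $R$ is constant. Then \eqref{Vcond} holds for every $\xi$, with $\delta=2$. Note that $V$ need not be smooth at $\tau=0$.

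\subsection{Early-times conformal symmetry without mode decomposition}

Without symmetry, functions of the momentum are replaced by pseudodifferential operators on $\Sigma$ \cite{Hormander,Taylor}. We write $\Psi^r$ for the operators $\Op(c)$ whose symbols satisfy $|\partial_\bx^\mu\partial_k^\nu c|\le C_{\mu\nu}|k|^{r-|\nu|}$ at large $k$. Such an operator is \emph{classical} if its symbol has an expansion in homogeneous terms of degrees $r,r-1,\dots$. The sign $\simeq$ means equality up to an operator with smooth kernel. A bar, $T$ and $\dagger$ denote the complex conjugate, the transpose and the adjoint. We also use
\be
\omega=(h^{ij}k_ik_j)^{1/2},\qquad n_i=k_i/\omega,\qquad \sigma_{nn}=\sigma^{ij}n_in_j .
\ee

An \emph{initial frequency} is an operator $\Omega=\Omega_R+i\Omega_I\in\Psi^1$ with principal symbol $\omega|_{\tau=0}$, where $\Omega_R,\Omega_I$ are real and symmetric and $\Omega_R>0$. The coefficients of \eqref{eom} are continuous up to $\tau=0$, so we can define a mode operator $X(\tau)$ by
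\be\label{X}
X''+AX=0,\qquad X(0)=1,\qquad X'(0)=-i\Omega .
\ee
Let $M=(2\Omega_R)^{-1}$, and let $b(\bx)$ be canonical annihilation operators. The field $\chi=XM^{1/2}b+\bar XM^{1/2}b^\dagger$ obeys the canonical commutation relations. The two-point function of the Fock vacuum is the kernel of
\be\label{G}
G(\tau_1,\tau_2)=X(\tau_1)\,M\,X(\tau_2)^\dagger .
\ee

The \emph{early-times conformal vacuum} is the state with
\be\label{Omc}
\Omega_c=\sqrt L+\frac i6K\big|_{\tau=0},\qquad L=-\Delta_\gamma+\frac16P\big|_{\tau=0}.
\ee
Its modes satisfy $(\partial_\tau+K/3)(a\phi)=-i\sqrt L\,(a\phi)$ at $\tau=0$. The operator on the left is the conformally covariant normal derivative. The operator $\sqrt L$ gives the frequencies of the conformally invariant field on the static metric $d\tau^2-\gamma$. If $L$ has non-positive eigenvalues, we replace these finitely many eigenvalues by arbitrary positive numbers. This changes $L$ by a smooth kernel and affects none of the results. In the flat radiation-dominated universe the modes start as $e^{-ik\tau}/\sqrt k$, and \eqref{Omc} is the vacuum of Ref.~\cite{BNNP}.

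\subsection{The renormalizability condition}

We use covariant point splitting. A state is Hadamard if and only if the wave front set of its two-point function has the positive-frequency form \cite{Radz}. Any two Hadamard two-point functions differ by a smooth function, and a Hadamard state $G_H$ has a smooth and conserved renormalized stress-energy tensor \cite{Wald,Moretti}. Since the subtractions do not depend on the state, for any other state
\be\label{ps}
\langle T_{\mu\nu}(x)\rangle_{\rm ren}=\langle T_{\mu\nu}(x)\rangle^H_{\rm ren}+\lim_{x_1,x_2\to x}\mathcal D_{\mu\nu}\,\frac{(G-G_H)(x_1,x_2)}{(aJ)(x_1)\,(aJ)(x_2)} .
\ee
Here $\mathcal D_{\mu\nu}$ is the second-order operator obtained by separating the two fields in the classical expression
\be\label{Tcl}
T_{\mu\nu}=\nabla_\mu\phi\nabla_\nu\phi-\tfrac12g_{\mu\nu}\nabla^\rho\phi\nabla_\rho\phi+\xi(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\phi^2+\text{terms without derivatives of }\phi .
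\ee

One global feature of the geometry must be taken into account. We call $x$ an \emph{echo point} if it is reached by two light rays that leave the same point of the initial surface in opposite directions. There are no such points in the flat FLRW universe with $\Sigma=\mathbb R^3$. In general they form a closed set of measure zero which avoids a neighbourhood of the Big Bang (Appendix~\ref{ap:echo}). We call a state \emph{renormalizable} if the limit \eqref{ps} exists at every point that is not an echo point. In all the renormalizable cases below, the limit will also exist on the whole spacetime as a distribution.

\section{Renormalizability of non-adiabatic initial vacua}
\label{sec:ren}

\subsection{A Hadamard state with data at the Big Bang}

We first need a reference state whose data at $\tau=0$ are known. We work on an arbitrary interval $[0,T_1]$ with $T_1<T$. The operator form of the WKB ansatz is $\chi'=-iW\chi$, which leads to the Riccati equation \cite{Junker,GW}
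\be\label{ric}
iW'+W^2\simeq A .
\ee
For $V=0$ it is solved order by order. One starts from $\Op(\omega)$, and removes a residual $A_0-iW'-W^2$ with principal symbol $v$ by adding $\Op(v/2\omega)$ to $W$. Each correction can be symmetrized, since $A_0^T=A_0$. Asymptotic summation gives a classical family $W_0=W_0^T$ which is smooth up to $\tau=0$. Its terms of orders $1$, $0$ and $-1$ constitute the adiabatic expansion of the conformal field up to second order.

This recursion differentiates the coefficients of the equation, so it fails at $\tau=0$ for a non-smooth $V$. The following substitute is proved in Appendix~\ref{ap:ric}.

\begin{lemma}\label{lem:ric}
Equation \eqref{ric} has a solution $W=W^T=W_R+iW_I$, with a remainder whose kernel is smooth uniformly on $(0,T_1]$. The family $W$ is smooth for $\tau>0$ and Lipschitz up to $\tau=0$ in $\Psi^1$, and $W-W_0$ is bounded in $\Psi^{-1}$. Moreover, $W_R(0)>0$ and
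\be\label{Wdiff}
W(0)-W_0(0)\in\Psi^{-1-\delta}.
\ee
\end{lemma}

Define $U(\tau)$ by $U'=-iWU$ and $U(0)=1$. Define $U_0$ in the same way from $W_0$. The operator $U_0$ is a Fourier integral operator associated with the Hamiltonian flow of $\omega$, whose trajectories are the light rays. By Egorov's theorem, conjugation with $U_0$ preserves each $\Psi^r$ and transports principal symbols along this flow \cite{Taylor}.

The same statements hold for $U$. Indeed, $Q=U_0^{-1}U$ satisfies $Q'=-iU_0^{-1}(W-W_0)U_0\,Q$, with a generator bounded in $\Psi^{-1}$. The $j$th term of its Dyson series lies in $\Psi^{-j}$, and the remainder after that term gains $j+1$ Sobolev derivatives. Hence $Q\in1+\Psi^{-1}$. In particular, $U$ and $U^\dagger$ are bounded and strongly continuous on every Sobolev space.

Let $X_H$ and $G_H$ be given by \eqref{X} and \eqref{G} with the initial frequency $W(0)$. Equation \eqref{ric} gives $U''+AU\simeq0$, so $X_H\simeq U$ by Duhamel's formula. Thus
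\be
G_H\simeq U(\tau_1)\,[2W_R(0)]^{-1}\,U(\tau_2)^\dagger .
\ee
This kernel is singular only at pairs of points on a common light ray, with positive frequency in its first argument. Therefore $G_H$ is a Hadamard state. Finally, differentiating and using \eqref{ric} and its adjoint gives the Wronskian identity
\be\label{wr}
U(\tau)^\dagger\,W_R(\tau)\,U(\tau)\simeq W_R(0).
\ee

\subsection{Second adiabatic order is necessary and sufficient}

Let $\rho_\epsilon(x)$ be the energy density $a^{-2}T_{00}$ obtained from \eqref{ps} before taking the limit. We put $x_1=x$ and take $x_2$ at the same time, at $h$-distance $\epsilon$.

\begin{theorem}\label{th:crit}
Let $\Omega$ be an initial frequency.

(i) If $W_0(0)-\Omega\in\Psi^{-1-\eta}$ for some $\eta>0$, the state is renormalizable. The limit \eqref{ps} is smooth outside the echo set, exists everywhere as a distribution, and is conserved. If $\eta,\delta>1/2$, the stress-energy tensor smeared with any spacetime test function has finite variance.

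(ii) Suppose that $W_0(0)-\Omega$ is classical of order $1-s$, with $s=1$ or $2$, and has principal symbol $2\omega\beta_s\not\equiv0$. Then the state is not renormalizable. Outside the echo set,
\be\label{div}
\rho_\epsilon(x)=\frac{\mathcal N(x)}{2\pi^2a^4}\ln\frac1\epsilon+O(1)\quad(s=2),\qquad
\rho_\epsilon(x)=\frac{\mathcal N(x)}{2\pi^2a^4\epsilon^2}+O(\epsilon^{-1})\quad(s=1),
\ee
where the second formula is averaged over the direction of the splitting. Here $\mathcal N(x)$ is the average of $|\beta_s(\by,k_0)|^2$ over the directions of the light rays that reach $x$ with $\omega=1$, and $(\by,k_0)$ are the initial position and momentum of each ray.
\end{theorem}

For classical $\Omega$ the two cases are exhaustive. Such a state is therefore renormalizable if and only if $\Omega-W_0(0)\in\Psi^{-2}$.

\begin{proof}
\emph{Step 1: the Bogoliubov decomposition.} In this step $W$ stands for $W(0)$. Matching the initial data gives
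\be\label{bog}
X=X_H(1-\beta)+\bar X_H\beta,\qquad \beta=(2W_R)^{-1}(W-\Omega).
\ee
Put $Y=\bar W+i\Omega_I$. Then $Y^T=Y$, $Y+Y^\dagger=2W_R$, and
\be
2W_R(1-\beta)=Y+\Omega_R,\qquad 2W_R\bar\beta=Y-\Omega_R .
\ee
Since $M=(2\Omega_R)^{-1}$, we have
\begin{align}
(Y+\Omega_R)M(Y^\dagger+\Omega_R)-(Y-\Omega_R)M(Y^\dagger-\Omega_R)&=2W_R,\\
(Y+\Omega_R)M(Y-\Omega_R)&=YMY-\tfrac12\Omega_R .
\end{align}
Define $N=\bar\beta M\bar\beta^\dagger$ and $Z=(1-\beta)M\beta^\dagger$. The first identity says that $(1-\beta)M(1-\beta)^\dagger=(2W_R)^{-1}+N$, and the second that $Z^T=Z$. Substituting \eqref{bog} in \eqref{G}, we obtain
\be\label{split}
G-G_H=2\,{\rm Re}\big[X_H(\tau_1)NX_H(\tau_2)^\dagger\big]+2\,{\rm Re}\big[X_H(\tau_1)ZX_H(\tau_2)^T\big],
\ee
where Re is the real part of the kernel. The first term describes the occupation of the modes and is quadratic in $\beta$. The second is an interference term, linear in $\beta$. It generalizes the oscillatory terms of Ref.~\cite{BNNP}. Up to smooth kernels we may replace $X_H$ by $U$ in both.

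\emph{Step 2: the interference term.} Since $Z$ is pseudodifferential, the wave front set of its kernel consists of points $(\by,k;\by,-k)$ with $k\ne0$. The kernel of $U(\tau_1)ZU(\tau_2)^T$ is obtained by applying $U$ in each variable. It can therefore be singular only when $x_1$ and $x_2$ lie on the two rays leaving some $\by$ with momenta $k$ and $-k$. In particular, it is smooth near $(x,x)$ unless $x$ is an echo point. This holds whatever the order of $\beta$.

At an echo point the two singular covectors are null and have the same time orientation, because both variables are propagated by $U$. Their sum is nonzero, so the wave front set does not meet the conormal bundle of the diagonal. By the pull-back theorem (Theorem 8.2.4 of Ref.~\cite{Hormander}), the kernel and all its derivatives restrict to the diagonal as distributions. These restrictions are the limits of the restrictions to smoothly displaced copies of the diagonal.

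\emph{Step 3: the occupation term.} By \eqref{wr},
\be\label{Ntau}
N_\tau:=U(\tau)NU(\tau)^\dagger\simeq\big[U(\tau)\,NW_R(0)\,U(\tau)^{-1}\big]\,W_R(\tau)^{-1},
\ee
where the last factor is a parametrix. By Egorov's theorem, $N_\tau$ is a pseudodifferential operator of the same order as $N$, and depends smoothly on $\tau>0$.

In case (i) set $\kappa=\min(\eta,\delta)$. Equation \eqref{Wdiff} gives $\beta\in\Psi^{-2-\kappa}$, so $N\in\Psi^{-5-2\kappa}$. Each time or space derivative of $U(\tau_1)NU(\tau_2)^\dagger$ costs one order. After at most two derivatives, this operator still maps $H^{-3/2-\kappa}$ to $H^{3/2+\kappa}$. The delta function at $\bx$ belongs to $H^{-3/2-\kappa}$ and depends continuously on $\bx$. Hence the kernel is $C^2$, and its contribution to \eqref{ps} converges. The limit is a sum of diagonal values of smooth families of pseudodifferential operators of order less than $-3$. These are absolutely convergent integrals of symbols, so they are smooth in $x$.

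\emph{Step 4: conservation.} Insert $e^{-L/\Lambda^2}$ on both sides of $N$ and of $Z$ in \eqref{split}. The result is a smooth symmetric solution of \eqref{eom} in each variable. Its stress-energy tensor is conserved by the classical identity. As $\Lambda\to\infty$, the regulated operators converge to $N$ and $Z$ in any class of slightly higher order. By Step 3 and the sequential continuity of the pull-back in Step 2, their stress-energy tensors converge as distributions. The limit is therefore conserved.

\emph{Step 5: fluctuations.} The smeared tensor has the form $\int d\tau\,(\chi,\mathcal F\chi)$, where $\mathcal F$ is a second-order differential operator with compact support in $0<\tau<T_1$. Its variance is the squared norm of the two-particle vector that it creates from the vacuum. This is finite if
\be
M^{1/2}\Big(\int d\tau\,X^T\mathcal FX\Big)M^{1/2}
\ee
is Hilbert-Schmidt. Insert $X\simeq U(1-\beta)+\bar U\beta$. Every term containing $\beta$ gains at least $1+\kappa$ Sobolev derivatives. On a closed three-manifold such an operator is Hilbert-Schmidt if $\kappa>1/2$.

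The remaining term contains $\int d\tau\,U^T\mathcal F_+U$, where $\mathcal FU\simeq\mathcal F_+U$ and $\mathcal F_+\in\Psi^2$. For any family $B(\tau)$,
\be
(U^TBU)'=U^T(B'-iWB-iBW)U .
\ee
Taking the symbol of $B$ to be $i/2\omega$ times that of $\mathcal F_+$, and discarding the total derivative, lowers the order of $\mathcal F_+$ by one. By iteration the integral has a smooth kernel. This proves (i).

\emph{Step 6: the divergence.} In case (ii), Eq.~\eqref{Wdiff} gives $\beta=\Op(\beta_s)$ up to an error of order $-2$ if $s=1$, and of order $-2-\min(\delta,1)$ if $s=2$. The symbol $\beta_s$ is even in $k$, because $W_0(0)-\Omega$ equals its transpose. By \eqref{Ntau}, the principal symbol of $N_\tau$ at $(\bx,k)$ is $|\beta_s(\by,k_0)|^2/2\omega$.

To leading order, a derivative at $x_1$ multiplies this symbol by $-i\ell_\mu$ and a derivative at $x_2$ by $+i\ell_\mu$, where $\ell_\mu=(\omega,-k_i)$ is null. Only the first term of \eqref{Tcl} contributes at this order. Using components of $k$ in an $h$-orthonormal frame, which absorbs the factor $J^{-2}$, the leading part of $\rho_\epsilon$ is
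\be\label{lead}
\frac1{a^4}\int_{|k|\ge1}\frac{d^3k}{(2\pi)^3}\,|k|\,|\beta_s(\by,k_0)|^2\cos(\epsilon\,k\cdot e),
\ee
where $e$ is the direction of the splitting. For $s=2$ the other contributions of the occupation term have order less than $-3$ and are bounded. For $s=1$ they have order at most $-2$ and are $O(\epsilon^{-1})$. The interference term is bounded by Step 2.

The function $|\beta_s(\by,k_0)|^2$ is homogeneous of degree $-2s$ in $k$. For $s=2$ the radial integral is
\be
\int_1^\infty\frac{dk}k\cos(\epsilon k\,n\cdot e)=\ln\frac1\epsilon-\ln|n\cdot e|+O(1),
\ee
and $\ln|n\cdot e|$ is integrable on the sphere. For $s=1$, averaging over $e$ gives the oscillatory integral $\epsilon^{-1}\int_1^\infty dk\,\sin\epsilon k=\epsilon^{-2}+O(1)$. This proves \eqref{div}. Since $\beta_s\not\equiv0$, we have $\mathcal N>0$ on an open set close to the Big Bang, where there are no echo points.
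\end{proof}

It is useful to compare Theorem~\ref{th:crit} with the known homogeneous results. The CPT-invariant vacua of the flat radiation-dominated universe have $\Omega=ke^{-2\theta_k}$ and $W_0=k$. Reference~\cite{BNNP2} obtains the condition $\theta_k=O(k^{-r})$ with $r>3$, which is the range where the oscillatory part of the pressure converges as an improper integral. With point splitting, and for $\theta_k$ a symbol of order $-r$, it is enough that $r>2$. A nonzero term proportional to $k^{-2}$ makes the energy density diverge.

\subsection{Renormalizability of the early-times conformal vacuum}

It remains to compare $\Omega_c$ with the adiabatic expansion.

\begin{lemma}\label{lem:symbol}
The operator $W_0(0)-\Omega_c$ is classical of order $0$, with principal symbol $i\sigma_{nn}/2$. If $\sigma_{ij}(0)\equiv0$, it has order $-1$ and principal symbol $\sigma'_{nn}/4\omega$.
\end{lemma}

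\begin{proof}
We use Weyl symbols on half-densities. Their first two terms, the principal and subprincipal symbols, are independent of the coordinates. To this accuracy the symbol of an anticommutator is twice the product of the symbols, since the Poisson brackets cancel \cite{Hormander}.

Let $w_1^2\simeq A_0$, with principal symbol $\omega$. A real symmetric second-order differential operator has zero subprincipal symbol, so the same is true of $w_1$. Write $W_0=w_1+w_0+w_{-1}$ modulo $\Psi^{-2}$, with $w_j\in\Psi^j$, and set
\be
u=\frac{\omega'}{\omega}=-\frac K3-\sigma_{nn}.
\ee
Choose $w_0$ with principal symbol $-iu/2$ and zero subprincipal symbol. Then $iw_1'+w_1w_0+w_0w_1\in\Psi^{-1}$. The terms of order zero in \eqref{ric} now fix the principal symbol of $w_{-1}$ to be
\be\label{wm1}
\frac1{2\omega}\Big(-\frac{u'}2+\frac{u^2}4\Big).
\ee
By \eqref{A0}, $w_1(0)-\sqrt L$ has order $-1$. Since $-iu/2=iK/6+i\sigma_{nn}/2$, the first claim follows.

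If $\sigma_{ij}(0)\equiv0$, then $w_0(0)=iK/6$ modulo $\Psi^{-2}$. Adding the principal symbol of $w_1(0)-\sqrt L$ to \eqref{wm1} gives
\be
\frac1{2\omega}\Big(-\frac{K'}6-\frac{K^2}{36}\Big)+\frac1{2\omega}\Big(\frac{K'}6+\frac{\sigma'_{nn}}2+\frac{K^2}{36}\Big)=\frac{\sigma'_{nn}}{4\omega},
\ee
which is the second claim.
\end{proof}

For the conformal vacuum we thus have $\beta_1=i\sigma_{nn}/4\omega$ and, if this vanishes identically, $\beta_2=\sigma'_{nn}/8\omega^2$. If both vanish, case (i) of Theorem~\ref{th:crit} applies with $\eta=1$. For a trace-free tensor the angular average of $\sigma_{nn}^2$ is $\frac2{15}\sigma_{ij}\sigma^{ij}$. As $\tau\to0$, the function $\mathcal N$ therefore tends to $\sigma_{ij}\sigma^{ij}/120$ for $s=1$, and to $\sigma'_{ij}\sigma'^{ij}/480$ for $s=2$. We have proved the following result.

\begin{theorem}\label{th:shear}
On a spacetime \eqref{metric} satisfying \eqref{Vcond}, the early-times conformal vacuum is renormalizable if and only if
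\be\label{shear}
\sigma_{ij}\big|_{\tau=0}=0\qquad\text{and}\qquad\sigma'_{ij}\big|_{\tau=0}=0 .
\ee
In that case the conclusions of Theorem~\ref{th:crit}(i) hold with $\eta=1$. If the first condition fails, the energy density diverges quadratically on an open set. If only the second fails, it diverges logarithmically.
\end{theorem}

Condition \eqref{shear} does not involve the mass. It holds in every FLRW universe, and also for $ds^2=a^2(d\tau^2-\gamma_{ij}dx^idx^j)$ with an arbitrary $\gamma_{ij}$. When it holds, the fluctuations are finite for $\delta>1/2$. This covers radiation with any $\xi$, and conformal coupling with any $p>1/5$.

As a check, take the flat universe with $a=a_1\tau$. The first step of Appendix~\ref{ap:ric} gives $W(0)=k-m^2a_1^2/4k^3+\cdots$, so $\beta=-m^2a_1^2/8k^4+\cdots$. With $\lambda=k^2/4ma_1$ this yields $|\beta|^2\sim1/(16384\lambda^4)$, which is the large-$k$ particle spectrum of Refs.~\cite{BNNP,MMS}.

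\section{Einstein's equations and the initial Weyl curvature}
\label{sec:weyl}

\subsection{Equivalence with the Weyl curvature hypothesis}

Suppose now that \eqref{metric} solves Einstein's equations with a classical source $t_{\mu\nu}$. Let $\Pi^i{}_j$ be the trace-free (TF) part of $h^{ik}t_{kj}$. The $3+1$ decomposition and the conformal transformation of the Ricci tensor give
\begin{align}
8\pi G_N\,\Pi^i{}_j&=(\sigma^i{}_j)'+\Big(K+\frac{2a'}a\Big)\sigma^i{}_j+S^i{}_j+2\big(D^ifD_jf-D^iD_jf\big)^{\rm TF},\label{Eij}\\
8\pi G_N\,t_{0i}&=D_jK^j{}_i-D_iK+2\Big(\frac{a'}aD_if-D_if'+K_i{}^jD_jf\Big),\label{E0i}\\
8\pi G_N\big(t_{00}+\tfrac13h^{ij}t_{ij}\big)&=\frac{2q(q+1)}{\tau^2}+O(\tau^{-1}).\label{E00}
\end{align}
Our only assumption on the source is that $\Pi^i{}_j\to0$ as $\tau\to0$.

This is automatic for a perfect fluid. In that case $t_{\mu\nu}=\varrho\,v_\mu v_\nu$ plus a multiple of the metric, with $v_\mu$ timelike. Hence $t_{00}+\frac13h^{ij}t_{ij}$ lies between $\varrho v_0^2$ and $\frac43\varrho v_0^2$, and \eqref{E00} shows that $\varrho v_0^2$ grows like $\tau^{-2}$. Since $D_if=O(\tau)$, Eq.~\eqref{E0i} shows that $t_{0i}$ is bounded. Therefore
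\be
\Pi_{ij}=\frac{(t_{0i}t_{0j})^{\rm TF}}{\varrho v_0^2}=O(\tau^2).
\ee

Now let $\tau\to0$ in \eqref{Eij}, where $a'/a=q/\tau+f'$ and the last term is $O(\tau)$. The terms of orders $\tau^{-1}$ and $\tau^0$ give
\be\label{sigmaS}
\sigma_{ij}(0)=0,\qquad\sigma'_{ij}(0)=-\frac{S_{ij}(0)}{1+2q}.
\ee
The Weyl tensor $C^\mu{}_{\nu\rho\sigma}$ is conformally invariant, so it can be evaluated at $\tau=0$ in the rescaled metric. Its magnetic part is the curl of the shear and vanishes there. Up to a sign convention, its electric part on a shear-free surface is
\be\label{Eweyl}
E_{ij}=\tfrac12\big(S_{ij}-\sigma'_{ij}\big)=\frac{1+q}{1+2q}\,S_{ij}=-\frac{\sigma'_{ij}}{1-p}.
\ee
In three dimensions $S_{ij}=0$ is equivalent to constant curvature. Combining these facts with Theorem~\ref{th:shear} and Eq.~\eqref{div}, we reach the following conclusion.

\begin{theorem}\label{th:weyl}
Let \eqref{metric} satisfy \eqref{Vcond} and solve Einstein's equations with a perfect fluid, or with any source such that $\Pi^i{}_j\to0$. The following are equivalent:
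\begin{enumerate}
\item the early-times conformal vacuum is renormalizable;
\item the Weyl tensor vanishes at the singularity;
\item the initial metric $\gamma_{ij}$ has constant curvature.
\end{enumerate}
Outside the echo set,
\be\label{weyldiv}
\rho_\epsilon=\frac{\mathcal C(\tau,\bx)}{a^4}\ln\frac1\epsilon+O(1),\qquad
\lim_{\tau\to0}\mathcal C(\tau,\bx)=\frac{(1-p)^2}{960\pi^2}\,E_{ij}E^{ij}\big|_{\tau=0}.
\ee
\end{theorem}

For polytropic fluids with equation-of-state parameter $0<w\le1$, the metric $\gamma_{ij}$ is the only free datum at an isotropic singularity. Moreover, a vanishing initial Weyl tensor forces the solution to be FLRW near the Big Bang \cite{Newman,AT}. Among the smooth solutions in that class, the conformal vacuum is thus renormalizable only for those that begin as FLRW universes.

\subsection{A renormalizable vacuum for nonzero Weyl curvature}

Theorem~\ref{th:crit} also shows how to correct the state. Let $\Sigma$ be closed and assume the hypotheses of Theorem~\ref{th:weyl}. With all quantities evaluated at $\tau=0$, define
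\be\label{corrected}
\Omega_*=e^{\Theta}\sqrt L\,e^{\Theta}+\frac i6K,\qquad
\Theta=\frac1{8(1+2q)}\,L^{-1}D_iS^{ij}D_jL^{-1}.
\ee
The operator $\Theta$ is real, symmetric and classical of order $-2$. Hence $e^\Theta\sqrt Le^\Theta$ is positive, and $\Omega_*$ is a classical initial frequency. By \eqref{sigmaS}, the principal symbol of $\Theta$ is $\sigma'_{nn}/8\omega^2$. That of $\Omega_*-\Omega_c$ is then $\sigma'_{nn}/4\omega$, and Lemma~\ref{lem:symbol} gives $W_0(0)-\Omega_*\in\Psi^{-2}$.

It follows that \emph{the vacuum \eqref{corrected} satisfies all the conclusions of Theorem~\ref{th:crit}(i), with $\eta=1$, for every initial metric.} It is built from the geometry of the initial surface and does not depend on $m$ or $\xi$. When $L>0$ it contains no free scale or window function. It reduces to the conformal vacuum when the initial Weyl tensor vanishes. For radiation the prefactor in $\Theta$ is $1/24$.

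\section{Conclusions and final comments}
\label{sec:concl}

The finiteness found in Ref.~\cite{BNNP} has a geometric explanation which does not need exact modes. The part of the two-point function that is linear in the Bogoliubov operator correlates pairs of quanta leaving the Big Bang in opposite directions. It is therefore smooth at coincident points, except where such a pair meets again. The short-distance behaviour is governed by the quadratic part. This is why second adiabatic order is enough, and why it cannot be lowered.

At second order the conformal vacuum differs from the adiabatic expansion only through the shear. For a perfect fluid, Einstein's equations identify this difference with the initial Weyl curvature. The connection with Penrose's hypothesis noted in Ref.~\cite{BNNP} thus becomes an equivalence. The equivalence concerns the conformal vacuum. Renormalizability alone does not exclude initial Weyl curvature, as the state \eqref{corrected} shows.

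We have treated a free scalar field on a fixed background and have not included backreaction. Non-conformal couplings with $p\ne1/2$ are also outside our analysis, since then $V\sim\tau^{-2}$ and the field does not become conformal at early times.

\appendix

\section{The Riccati equation up to the singularity}
\label{ap:ric}

Here we prove Lemma~\ref{lem:ric}. Choose $T_1<T_2<T$, and multiply $V$ by a cutoff that equals one on $[0,T_1]$ and vanishes near and beyond $T_2$. Let $\mathcal S^r$ be the class of symbols that are smooth for $\tau>0$, vanish near and beyond $T_2$, and satisfy
\be\label{class}
|(\tau\partial_\tau)^j\partial_\bx^\mu\partial_k^\nu c|\le C_{j\mu\nu}\,|k|^{r-|\nu|}\big(\tau+|k|^{-1}\big)^\delta,\qquad|k|\ge1 .
\ee
Then $V\in\mathcal S^0$, and each element of $\mathcal S^r$ defines a bounded family in $\Psi^r$. The weight in \eqref{class} is slowly varying and temperate in $k$, uniformly in $\tau$. The usual formulas for products, transposes and asymptotic sums therefore hold in these classes.

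We claim that, for $v\in\mathcal S^r$, the solution of
\be\label{ode}
ic'+2\omega c=v
\ee
that vanishes at $T_2$ belongs to $\mathcal S^{r-1}$.

To see this, introduce $\theta=2\int_0^\tau\omega\,d\tilde\tau$. The ratio $\theta/\tau$ is positive, homogeneous of degree one in $k$, and smooth up to $\tau=0$. Hence the vector fields $\tau\partial_\tau,\partial_\bx,|k|\partial_k$ at fixed $\tau$ are combinations of $\theta\partial_\theta,\partial_\bx,|k|\partial_k$ at fixed $\theta$, and conversely, with coefficients smooth in $(\tau,\bx,k/|k|)$. In the new variables \eqref{class} is equivalent to
\be\label{class2}
|(\theta\partial_\theta)^j\partial_\bx^\mu\partial_k^\nu c|\le C_{j\mu\nu}\,|k|^{r-\delta-|\nu|}(1+\theta)^\delta .
\ee
Equation \eqref{ode} becomes $i\partial_\theta c+c=g$, with $g=v/2\omega\in\mathcal S^{r-1}$. Its solution is
\be\label{sol}
c(\theta)=i\int_0^\infty dz\,e^{-iz}g(\theta+z).
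\ee
Derivatives in $\bx$ and $k$ commute with this integral, so it suffices to bound $\theta^j\partial_\theta^jc$. Since $\theta\le\theta+z$,
\be
\big|\partial_z^l\big[\theta^j\partial_\theta^jg(\theta+z)\big]\big|\le C\,|k|^{r-1-\delta}(\theta+z)^{-l}(1+\theta+z)^\delta .
\ee
The range $z\le1$ thus contributes at most $C|k|^{r-1-\delta}(1+\theta)^\delta$. On $z\ge1$ we integrate by parts $l>\delta+1$ times. The boundary terms at $z=1$ obey the same bound, and so does the remaining integral. This proves the claim. Equation \eqref{ode} also gives $c'\in\mathcal S^r$.

We now iterate, starting from $W=W_0$, whose residual is $V$. Suppose that $W-W_0\in\Op\mathcal S^{-1}$ and $A-iW'-W^2\simeq\Op(v)$ with $v\in\mathcal S^{-j}$. Add $C=\Op(c)$ to $W$, with $c$ given by \eqref{ode}. The new residual is
\be
\Op(2\omega c)-WC-CW-C^2\in\Op\mathcal S^{-j-1}.
\ee
If $W=W^T$, the old residual equals its transpose. We may then replace $C$ by $(C+C^T)/2$ without losing accuracy.

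We sum the corrections asymptotically with $\tau$-independent cutoffs in $k$, chosen so that the series of their time derivatives is summed as well. The result solves \eqref{ric} and satisfies $W-W_0\in\Op\mathcal S^{-1}$ and $(W-W_0)'\in\Op\mathcal S^0$. It is therefore Lipschitz up to $\tau=0$. Letting $\tau\to0$ in \eqref{class} gives \eqref{Wdiff}.

Finally, $W_R(0)$ is self-adjoint and elliptic with positive principal symbol, so it has only finitely many non-positive eigenvalues. Adding a $\tau$-independent real symmetric operator of finite rank, with smooth kernel, makes it positive.

\section{The set of echo points}
\label{ap:echo}

The echo set is closed because the set of initial positions and directions is compact. Two rays emitted in opposite directions are at distance $2\tau+O(\tau^2)$ at time $\tau$. Hence there are no echo points at sufficiently early times.

To prove that the set has measure zero, fix $\bx\in\Sigma$. For a time $\tau$ and a direction $e\in S^2$, follow the corresponding ray from $(\tau,\bx)$ back to its initial data $(\by,k_0)$. Then follow the ray with data $(\by,-k_0)$ forward to time $\tau$, where it has position $\bz$ and momentum $k_-$. Let $\omega_+$ and $\omega_-$ be the final frequencies of the two rays, normalized by $\omega_+=1$. All these quantities are smooth in $(\tau,e)$.

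Since $\omega$ is homogeneous of degree one, the action $\int(k\cdot d\bx-\omega\,d\tau)$ vanishes along every ray. Its variation for the two families gives
\be
-\omega_+d\tau=k_0\cdot d\by,\qquad k_-\cdot d\bz-\omega_-d\tau=-k_0\cdot d\by .
\ee
Thus $k_-\cdot d\bz=(\omega_++\omega_-)\,d\tau$. On the open set where $\bz$ lies in a chart around $\bx$, define
\be
\Phi(\tau,e)=\tau-\frac{k_-\cdot(\bz-\bx)}{\omega_++\omega_-}.
\ee
Wherever $\bz=\bx$ we have $\Phi=\tau$ and $d\Phi=0$. The times at which $(\tau,\bx)$ is an echo point are therefore critical values of a smooth function. They have measure zero by Sard's theorem, and Fubini's theorem completes the proof.

\section{Non-compact spatial sections}
\label{ap:noncompact}

Let $(\Sigma,\gamma)$ be complete, and suppose that the causal past of each compact subset of $[0,T)\times\Sigma$ is compact. Assume \eqref{Vcond} locally in $\bx$. For the conformal vacuum to be defined in the infrared, we assume that $L\ge0$ and that test functions lie in the domain of $L^{-1/4}$. This holds on $\mathbb R^3$ and on hyperbolic space.

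Fix a compact spacetime region. Let $\mathcal O\subset\Sigma$ be a relatively compact open set containing the spatial projection of its causal past. Embed a neighbourhood of $\overline{\mathcal O}$ in a closed manifold $\tilde\Sigma$, and extend $h_{ij}$ and $V$ with cutoffs. The condition $\sigma_{ij}=O(\tau^l)$ means that $h_{ij}$ is conformal to $\gamma_{ij}+O(\tau^{l+1})$. We preserve it by extending $\gamma_{ij}$, the conformal factor and the remainder separately.

The operators $\frac12L^{\mp1/2}$ are the equal-time correlators of the field and its momentum in the ground state of the static metric $d\tau^2-\gamma$. Ground states on stationary globally hyperbolic spacetimes are Hadamard \cite{SV}. The corresponding state on $\tilde\Sigma$ is Hadamard as well, since $\sqrt L$ solves \eqref{ric} in the static case. The two sets of correlators therefore differ by smooth functions on $\mathcal O\times\mathcal O$.

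By finite propagation speed, the two-point functions of the conformal vacua on $\Sigma$ and $\tilde\Sigma$ differ in the chosen region by a smooth symmetric solution of the field equation in each variable. This adds a smooth conserved tensor to \eqref{ps}. It adds only finite terms to the variance, which is quadratic in the two-point function. The echo points in the region are the same in both spacetimes. Hence Theorems~\ref{th:shear} and \ref{th:weyl} hold for non-compact $\Sigma$.

The same argument extends Theorem~\ref{th:crit} to any state whose initial correlators agree locally, up to smooth kernels, with those of an initial frequency on a closed manifold. This includes infrared-finite homogeneous states on $\mathbb R^3$ whose initial frequency is a symbol at large $k$.

\end{document}
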